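\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\link}[2]{\xrightarrow[#2]{\;#1\;}}

\title[Orbit equivalence relations on products of perfect sets]{Every orbit equivalence relation is canonical on a product of perfect sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an equivalence relation on $(2^{\N})^{\N}$ which is Borel reducible to the orbit equivalence relation of a Polish group action. We show that, on some infinite product of perfect sets, two points are $E$-equivalent exactly when they agree on the coordinates selected by a continuous adaptive rule. This solves the canonization problem for smooth equivalence relations on such products, studied by Kanovei and Lyubetsky, and extends two theorems of Kanovei, Sabok and Zapletal to all orbit equivalence relations. For an arbitrary analytic equivalence relation, we show that the closure can be put in the same form.
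\end{abstract}

\maketitle

\section{Introduction}

Canonical Ramsey theory asks how simple an equivalence relation becomes when its domain is replaced by a suitable large subset. For definable equivalence relations on Polish spaces, this question is studied systematically in the monograph \cite{KSZ} of Kanovei, Sabok and Zapletal. Simplicity is measured there by Borel reducibility. Given equivalence relations $E$ on $X$ and $F$ on $Y$, we say that $E$ is {\bf Borel reducible} to $F$, and write $E\leq_B F$, if some Borel $f\colon X\to Y$ satisfies $xEx'\iff f(x)Ff(x')$. We call $E$ {\bf smooth} if it is Borel reducible to equality on $2^{\N}$. A canonization problem has two parts: to decide which relations become smooth on a large set, and to list the smooth relations that cannot be simplified further.

\subsection{Orbit equivalence relations}
Every Borel action of a Polish group $G$ on a standard Borel space $Y$ induces an {\bf orbit equivalence relation}, whose classes are the $G$-orbits. We say that $E$ is {\bf classifiable by orbits} if it is Borel reducible to a relation of this form. Two subclasses are particularly well understood. The first consists of the relations classifiable by countable structures, which correspond to $G=S_\infty$. The second consists of the relations Borel reducible to equality modulo an analytic P-ideal; these ideals are Polishable by \cite{Solecki}.

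The full class is much larger. For instance, it contains isometry of Polish metric spaces, to which every orbit equivalence relation is Borel reducible \cite{GK}, and which lies in neither subclass. The basic example of a Borel relation outside the class is $E_1$, eventual equality of sequences of reals \cite{KL}.

\subsection{Products of perfect sets}
Let $\X:=(2^{\N})^{\N}$. A {\bf cube} is a set $P=\prod_{n\in\N}P(n)\subseteq\X$ in which every factor $P(n)$ is nonempty and perfect. Cubes are the conditions of the countable product of Sacks forcing, and they are the large sets of this paper.

For finite products the canonization problem has a complete answer. Every analytic equivalence relation on $(2^{\N})^m$ coincides, on some product of $m$ perfect sets, with equality on a fixed set of coordinates \cite[Theorem 9.3]{KSZ}. For infinite products, both parts of the problem are harder. The relation $E_1$ is smooth on no cube. On the positive side, relations from either of the two subclasses above are smooth on some cube \cite[Theorems 9.26 and 9.27]{KSZ}. These theorems do not cover general orbit equivalence relations. They also leave the smooth relations themselves unclassified, and that class is explicitly set aside in \cite[p.~232]{KSZ}.

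Kanovei and Lyubetsky \cite{KLy} took up the smooth case. They observed that fixed sets of coordinates no longer suffice, and they proved a dichotomy comparing two smooth relations. To state it, say that $E$ {\bf captures $n$ on $P$} if $xEy$ implies $x(n)=y(n)$ for all $x,y\in P$. Say that $E$ {\bf ignores $n$ on $P$} if any two points of $P$ that agree off $n$ are $E$-equivalent. By \cite[Theorem 2.1]{KLy}, for smooth $E$ and $F$ there is a cube on which either $F\subseteq E$, or else some coordinate is captured by $E$ and ignored by $F$. A related analysis, at the level of degrees of constructibility in product Sacks extensions, is carried out in \cite{Notaro}.

\subsection{Main results}
In a finite product, every coordinate can be made either captured or ignored. The same is true in $\X$ for $E_1$, and for equality modulo any ideal on $\N$. We first show that it fails for general Borel relations.

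\begin{proposition}\label{P:Example}
There is a Borel equivalence relation on $\X$ which neither captures nor ignores the coordinate $0$ on any cube. In particular, there is no cube on which it coincides with equality modulo an ideal on $\N$.
\end{proposition}

Our main theorem shows that relations classifiable by orbits behave as well as possible. Their canonical forms are described as follows. One goes through the coordinates of a point in increasing order, and decides whether to read the next coordinate using only the coordinates read so far.

\begin{definition}\label{D:Rule}
A {\bf rule} on a cube $Q$ is a continuous map $\Gamma\colon Q\to\mathcal{P}(\N)$ such that, for all $x,y\in Q$ and $n\in\N$,
\[ x,y \text{ agree on } \Gamma(x)\cap\{0,\ldots,n-1\} \quad\Longrightarrow\quad \big(n\in\Gamma(x)\iff n\in\Gamma(y)\big). \]
We set $x\,E_\Gamma\,y$ if $x$ and $y$ agree on $\Gamma(x)$.
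\end{definition}

If $xE_\Gamma y$, then $\Gamma(x)=\Gamma(y)$. Hence $E_\Gamma$ is an equivalence relation. It is closed, since $\Gamma$ is continuous, and therefore smooth.

\begin{theorem}\label{T:Main}
Let $E$ be an equivalence relation on a cube $P$ which is classifiable by orbits. Then there are a cube $Q\subseteq P$ and a rule $\Gamma$ on $Q$ so that for all $x,y\in Q$,
\[ x\;E\;y\iff x\res\Gamma(x)=y\res\Gamma(x). \]
In particular, $E$ is smooth on $Q$.
\end{theorem}

The acting group is arbitrary, and $E$ need not be Borel. The theorem contains both of the cited smoothness theorems from \cite{KSZ}. Applied to smooth relations, it gives their complete list of canonical forms. This list has no repetitions, and it yields the dichotomy of \cite{KLy} for all relations classifiable by orbits; see Section \ref{S:Last}. It is the analogue for cubes of the Pr\"omel--Voigt theorem \cite{PV} on Borel maps defined on the infinite subsets of $\N$.

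Part of the argument needs no group, and shows that rules describe every analytic equivalence relation up to closure.

\begin{theorem}\label{T:Closure}
Let $E$ be an analytic equivalence relation on a cube $P$. Then there are a cube $Q\subseteq P$ and a rule $\Gamma$ on $Q$ so that the closure of $E\cap Q^2$ is $E_\Gamma$.
\end{theorem}

The main difficulty in passing from Theorem \ref{T:Closure} to Theorem \ref{T:Main} is visible in Proposition \ref{P:Example}. A change in one coordinate may be compensated by changes in infinitely many later ones. In Lemma \ref{L:Pure} we remove these side effects using small group elements. Since the group need not have a complete left-invariant metric, we remove them alternately from the two ends of an equivalent pair.

Some of the ingredients are familiar. The fusion technique goes back to \cite{BL}, and we use it in the form found in \cite{KLy}. Our aligned pairs of cubes are conditions in the reduced products used throughout \cite{KSZ}. Infinite products of small group elements appear in the Kechris--Louveau theorem on $E_1$ \cite{KL}, and back-and-forth arguments in Polish groups are standard; see \cite{Hjorth}.

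\subsection{Some open problems}
Theorem \ref{T:Main} suggests that $E_1$ may be the only obstruction to canonization on cubes.

\begin{problem}
Let $E$ be an analytic equivalence relation on $\X$ which is smooth on no cube. Is $E_1\leq_B E$?
\end{problem}

By Theorem \ref{T:Main}, a counterexample would be neither above $E_1$ nor classifiable by orbits. In another direction, Proposition \ref{P:Example} shows that a list of canonical forms for all Borel relations would have to go beyond ideals.

\begin{problem}
Which Borel equivalence relations $F$ arise from a relation on $\X$ that is Borel bireducible with $F$ on every cube?
\end{problem}

\section{Background}\label{S:Background}

We identify $n\in\N$ with $\{0,\ldots,n-1\}$ and fix a compatible metric on $\X$. A {\bf subcube} of a cube $P$ is a cube contained in $P$. Let $D\subseteq\N$ be finite. A pair $(P,Q)$ of cubes is {\bf $D$-aligned} if $P(n)=Q(n)$ for all $n\notin D$. A {\bf $D$-refinement} of such a pair is a $D$-aligned pair $(P',Q')$ with $P'\subseteq P$ and $Q'\subseteq Q$.

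A property of $D$-aligned pairs is {\bf hereditary} if it passes to $D$-refinements. It is {\bf dense} if every $D$-aligned pair, inside the cube under consideration, has a $D$-refinement with the property. For $D=\emptyset$ these are notions about single cubes and their subcubes.

A {\bf schedule} is a map $\phi\colon\N\to\N$ which takes every value infinitely often. Given a schedule and $s,t\in2^k$, put
\[ D(s,t):=\{\phi(i)\colon i<k,\ s(i)\neq t(i)\}. \]
A {\bf $k$-system} is a family $(P_s)_{s\in2^k}$ of cubes such that $P_s(n)=P_t(n)$ whenever $n\notin D(s,t)$, and $P_s(n)\cap P_t(n)=\emptyset$ whenever $n\in D(s,t)$. A {\bf scheme} is a family $(P_s)_{s\in2^{<\N}}$ whose $k$-th level is a $k$-system for every $k$, such that $P_s=P_{s^\frown0}\cup P_{s^\frown1}$ and the diameters tend to $0$ along every branch. Each $x\in P_\emptyset$ then has a unique {\bf address} $a\in2^{\N}$, with $x\in P_{a\res k}$ for all $k$. Two points agree at the coordinate $n$ if and only if their addresses agree on $\phi^{-1}(n)$.

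\begin{lemma}[Fusion]\label{L:Fusion}
Let $(P^*_s)_{s\in2^{m}}$ be an $m$-system. Suppose that at each stage $k\geq m$, and for each $s,t\in2^k$, we are given finitely many dense hereditary properties of $D(s,t)$-aligned pairs. They may depend on the outcome of the earlier stages. Then there is a scheme $(P_s)$, with $P_s\subseteq P^*_s$ for $s\in2^m$, in which each pair $(P_s,P_t)$ has the properties assigned to it.
\end{lemma}

\begin{proof}
We use two operations on a $k$-system $(R_u)$. To \emph{split} it, divide each of the sets $R_u(\phi(k))$ into two nonempty relatively clopen pieces, treating equal sets in the same way. This gives a $(k+1)$-system. To \emph{shrink} it to a $D(s,t)$-refinement $(A,B)$ of $(R_s,R_t)$, replace $R_u(n)$ by $A(n)$ if $n\notin D(u,s)$, by $B(n)$ if $n\notin D(u,t)$, and otherwise leave it unchanged. When both conditions hold we have $n\notin D(s,t)$, so $A(n)=B(n)$. The result is a $k$-system which has $A$ and $B$ at the positions $s$ and $t$.

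At stage $k$ we split the previous system, or take $(P^*_s)$ if $k=m$. We then shrink finitely many times to obtain the assigned properties and to make all diameters at most $2^{-k}$. By heredity, no shrinking destroys a property obtained earlier. Let $(P^k_s)_{s\in2^k}$ be the outcome.

For $a\in2^{\N}$ let $\pi(a)$ be the unique point of $\bigcap_kP^k_{a\res k}$. The map $\pi$ is continuous, and $\pi(a)(n)=\pi(b)(n)$ if and only if $a$ and $b$ agree on $\phi^{-1}(n)$. Since $2^{\N}=\prod_n2^{\phi^{-1}(n)}$, the sets $P_s:=\{\pi(a)\colon s\subseteq a\}$ are cubes and form a scheme. For $s,t\in2^k$ with $k\geq m$, the pair $(P_s,P_t)$ is a $D(s,t)$-refinement of $(P^k_s,P^k_t)$.
\end{proof}

The next lemma is well known; compare \cite[Proposition 9.31]{KSZ}.

\begin{lemma}\label{L:Baire}
Let $P$ be a cube.
\begin{enumerate}
\item An analytic subset of $P$ which meets every subcube of $P$ contains a subcube.
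\item A Baire measurable map from $P$ to a Polish space is continuous on a subcube.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O_0,O_1,\ldots$ be dense open subsets of $P$. Run the proof of Lemma \ref{L:Fusion} using only cubes that are relatively clopen in $P$; both operations preserve this. At stage $k$ we can shrink every cube of the system into $O_k$. Hence every comeager subset of $P$ contains a subcube, which gives (2). A set as in (1) is therefore nonmeager. So it is comeager in some relatively clopen subcube, and it contains a subcube.
\end{proof}

We will also use the following standard facts.
\begin{enumerate}[(F1)]
\item If a Polish group acts in a Borel way on a standard Borel space $Y$, then the Borel structure of $Y$ comes from a Polish topology in which the action is continuous \cite[Theorem 5.2.1]{BK}.
\item A sequence $(g_i)$ in a Polish group converges provided that $g_i^{-1}g_j\to1$ and $g_ig_j^{-1}\to1$ as $i,j\to\infty$ \cite[Section 1.2]{BK}.
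\item An analytic subset of a product of two Polish spaces, all of whose vertical sections are nonempty, contains the graph of a Baire measurable function. This is the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}.
\end{enumerate}

\section{A Borel relation that neither captures nor ignores}

\begin{proof}[Proof of Proposition \ref{P:Example}]
View $\X$ as a group under addition modulo $2$. For $h\in\X$ let $\mathrm{supp}(h):=\{n\colon h(n)\neq0\}$, and for $k\geq1$ let $h[k]$ be the matrix $(h(i)(j))_{i,j<k}$. Fix an injection $c$ from the nonempty square binary matrices into $\N$, such that $c(\sigma)\geq k$ whenever $\sigma$ has size $k$. Consider the Borel set of elements which are coded by their own support:
\[ H_0:=\big\{h\in\X\colon \mathrm{supp}(h)=\{0\}\cup\{c(h[k])\colon k\geq1\}\big\}. \]
Distinct elements of $H_0$ have infinite supports with finite intersection. So the sum of any nonempty finite subset of $H_0$ has infinite support. In particular $H_0$ is linearly independent. The subgroup $H$ that it generates is thus a countable union of injective Borel images of Borel sets, and hence Borel.

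Set $xEy$ if $x+y\in H$. Distinct equivalent points differ at infinitely many coordinates, so $E$ ignores $0$ on no cube.

Now let $P$ be a cube. Choose $x,z\in P$ with $x(n)\neq z(n)$ for all $n$. Define $h\in\X$ recursively: let $h(n):=x(n)+z(n)$ if $n=0$ or $n=c(h[k])$ for some $1\leq k\leq n$, and let $h(n):=0$ otherwise. This makes sense because $h[k]$ involves only the coordinates below $k$. Then $h\in H_0$, so $x$ and $x+h$ are equivalent points of $P$ which differ at $0$. Hence $E$ does not capture $0$ on $P$.

Finally, equality modulo an ideal $J$ ignores $0$ if $\{0\}\in J$, and captures $0$ otherwise.
\end{proof}

\section{Analytic equivalence relations have canonical closures}\label{S:Closure}

For $R,S\subseteq\X^2$ we write $S\circ R$ for the set of all $(x,z)$ such that $(x,y)\in R$ and $(y,z)\in S$ for some $y$.

\begin{definition}
Let $R\subseteq\X^2$ be analytic and let $(P,Q)$ be $D$-aligned. We write
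\[ P\link{R}{D}Q \]
if $R$ meets $P'\times Q'$ for every $D$-refinement $(P',Q')$ of $(P,Q)$. A coordinate $n$ is {\bf $R$-loose in $P$} if $P\link{R}{\{n\}}P$.
\end{definition}

We use the following observations without comment. The statement $P\link{R}{D}Q$ is hereditary, and it is equivalent to $Q\link{R^{-1}}{D}P$. It remains true if $R$ is enlarged, or if $D$ is replaced by a subset $D'$ for which $(P,Q)$ is still $D'$-aligned. Looseness passes to subcubes. The key fact is that these arrows compose.

\begin{lemma}[Composition]\label{L:Comp}
If $P\link{R}{D}Q$ and $Q\link{S}{D'}T$, then $P\link{S\circ R}{D\cup D'}T$.
\end{lemma}

\begin{proof}
Let $(P',T')$ be a $(D\cup D')$-refinement of $(P,T)$. Define a subcube $Q'$ of $Q$ by
\[ Q'(n):=\begin{cases} P'(n) & \text{if } n\notin D,\\ T'(n) & \text{if } n\notin D',\\ Q(n) & \text{if } n\in D\cap D'.\end{cases} \]
The first two cases agree where they overlap. Consider the analytic sets
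\[ A:=\{y\in Q'\colon \exists x\in P'\ (x,y)\in R\},\qquad B:=\{y\in Q'\colon \exists z\in T'\ (y,z)\in S\}. \]
Given a subcube $Q''$ of $Q'$, let $P''$ have the factors of $P'$ on $D$ and the factors of $Q''$ off $D$. Then $P''\subseteq P'$, and $(P'',Q'')$ is a $D$-refinement of $(P,Q)$. So $A$ meets $Q''$. In the same way $B$ meets every subcube of $Q'$. By Lemma \ref{L:Baire}, $A$ contains a subcube, and therefore $A\cap B\neq\emptyset$.
\end{proof}

For the rest of this section, $E$ is an analytic equivalence relation on a cube, and all cubes lie in its domain.

\begin{lemma}\label{L:NoCapture}
Suppose that $P\link{R}{D}Q$ and $n\in D$. Then $n$ is $(R^{-1}\circ R)$-loose in $P$. If $R\subseteq E$, then $E$ captures $n$ on no subcube of $P$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Comp} we have $P\link{R^{-1}\circ R}{D}P$, and we may replace $D$ by $\{n\}$. For the second statement, notice that every subcube of $P$ contains an $\{n\}$-aligned pair of cubes with disjoint $n$-th factors. These contain a pair of equivalent points.
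\end{proof}

Let $R$ be analytic. For $D$-aligned pairs $(P,Q)$, the property
\begin{equation}\label{Eq:Decide}
R\cap(P\times Q)=\emptyset\quad\text{or}\quad P\link{R}{D}Q
\end{equation}
is hereditary and dense. A scheme $(P_s)$ {\bf decides $R$} if, for all large $k$ and all $s,t\in2^k$, the pair $(P_s,P_t)$ satisfies (\ref{Eq:Decide}) with $D=D(s,t)$. By Lemma \ref{L:Fusion}, countably many relations can be decided at once. If a scheme decides $R$, and $(x,y)\in R$ for points $x,y\in P_\emptyset$ with addresses $a,b$, then
\begin{equation}\label{Eq:Pair}
P_{a\res k}\link{R}{D(a\res k,\,b\res k)}P_{b\res k}\qquad\text{for all large }k.
\end{equation}

\begin{lemma}\label{L:Loose}
Let $E=\bigcup_iR_i$, where each $R_i$ is analytic, and let $n\in\N$. Every cube has a subcube on which either $E$ captures $n$, or $n$ is $(R_i^{-1}\circ R_i)$-loose for some $i$.
\end{lemma}

\begin{proof}
Inside the given cube, take a scheme $(P_s)$ which decides every $R_i$. If $E$ does not capture $n$ on $P_\emptyset$, then there are $i$ and $x,y\in P_\emptyset$ with $(x,y)\in R_i$ and $x(n)\neq y(n)$. Their addresses $a,b$ satisfy $n\in D(a\res k,b\res k)$ for all large $k$. Now apply (\ref{Eq:Pair}) and Lemma \ref{L:NoCapture}.
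\end{proof}

The {\bf standard schedule} is the sequence $0,\ 0,1,\ 0,1,2,\ \ldots$. For this schedule put $k_n:=\min\phi^{-1}(n)$. Since $\phi(i)<n$ for $i<k_n$, points which agree below $n$ lie in the same cube at level $k_n$ of a scheme.

\begin{proposition}\label{P:Rule}
Let $(Q_s)$ be a scheme for the standard schedule which decides $E$, and put $Q:=Q_\emptyset$. Assume that for all $n$ and all $s\in2^{k_n}$, either $E$ captures $n$ on $Q_s$ or $n$ is $E$-loose in $Q_s$. For $x\in Q$ let $Q_{x,k}$ be the cube at level $k$ which contains $x$, and set
\[ \Gamma(x):=\{n\colon E\text{ captures }n\text{ on }Q_{x,k_n}\}. \]
Then $\Gamma$ is a rule on $Q$, and the closure of $E\cap Q^2$ is $E_\Gamma$.
\end{proposition}

\begin{proof}
The cubes of the scheme are relatively clopen in $Q$, so $\Gamma$ is continuous. Write $\overline E$ for the closure of $E\cap Q^2$. For $x,y\in Q$, set $x\approx y$ if for every large $k$ there is a finite $D$ with $Q_{x,k}\link{E}{D}Q_{y,k}$. By Lemma \ref{L:Comp} this is an equivalence relation. It contains $E\cap Q^2$ by (\ref{Eq:Pair}), and it is contained in $\overline E$. It has two further properties:
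\begin{enumerate}[(a)]
\item if $x\approx y$, then $\Gamma(x)=\Gamma(y)$ and $x,y$ agree on $\Gamma(x)$;
\item if $n\notin\Gamma(x)$ and $x,y$ agree off $n$, then $x\approx y$.
\end{enumerate}

To see (a), let $n\in\Gamma(x)$. Take any large $k\geq k_n$, and $D$ with $Q_{x,k}\link{E}{D}Q_{y,k}$. Since $E$ captures $n$ on $Q_{x,k}$, Lemma \ref{L:NoCapture} gives $n\notin D$. So $Q_{x,k}(n)=Q_{y,k}(n)$ for all large $k$, and $x(n)=y(n)$. If $n\notin\Gamma(y)$, then $n$ is $E$-loose in $Q_{y,k}$, and we have
\[ Q_{x,k}\link{E}{D}Q_{y,k}\link{E}{\{n\}}Q_{y,k}\link{E}{D}Q_{x,k}. \]
Composing these arrows contradicts Lemma \ref{L:NoCapture}. Thus $\Gamma(x)\subseteq\Gamma(y)$, and equality follows by symmetry.

To see (b), notice that $Q_{x,k_n}=Q_{y,k_n}$, and that $n$ is $E$-loose in this cube. For $k\geq k_n$, the cubes $Q_{x,k}$ and $Q_{y,k}$ form an $\{n\}$-aligned pair inside it.

Given $x,y\in Q$, let $z_j\in Q$ agree with $y$ below $j$ and with $x$ from $j$ on. Suppose that $x,y$ agree on $\Gamma(x)\cap n$. We check by induction that $z_j\approx x$ for all $j\leq n$. Assume this for some $j<n$, so that $\Gamma(z_j)=\Gamma(x)$ by (a). If $j\in\Gamma(x)$, then $z_{j+1}=z_j$. Otherwise $z_{j+1}\approx z_j$ by (b).

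In particular $\Gamma(z_n)=\Gamma(x)$. Since $z_n$ and $y$ agree below $n$, we get $n\in\Gamma(y)\iff n\in\Gamma(x)$. Hence $\Gamma$ is a rule. By (a) we have $E\cap Q^2\subseteq E_\Gamma$, and so $\overline E\subseteq E_\Gamma$. Conversely, if $xE_\Gamma y$, then $(x,z_j)\in\overline E$ for all $j$. As $z_j\to y$, we conclude that $(x,y)\in\overline E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Closure}]
The property ``$E$ captures $n$ or $n$ is $E$-loose'' is hereditary. It is dense by Lemma \ref{L:Loose}, applied with $R_i=E$. So Lemma \ref{L:Fusion} provides a scheme in $P$ to which Proposition \ref{P:Rule} applies.
\end{proof}

\section{A back-and-forth lemma}\label{S:BF}

In this section and the next, we fix a continuous action of a Polish group $G$ on a Polish space $Y$, and a continuous map $f$ from a cube to $Y$. All cubes lie in the domain of $f$. For a Borel set $W\subseteq G$ put
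\[ R_W:=\{(x,y)\colon f(y)\in W\cdot f(x)\},\qquad\text{and let}\qquad E:=R_G. \]
These relations are analytic, and they satisfy $R_W^{-1}=R_{W^{-1}}$ and $R_{W'}\circ R_W\subseteq R_{W'W}$. We write $W$ in place of $R_W$ above arrows, and we say $W$-loose for $R_W$-loose.

Let $V$ be an open neighborhood of the identity. Then $G$ is covered by countably many open sets $W$ with $W^{-1}W\subseteq V$. So by Lemma \ref{L:Loose}, for every $n$ the hereditary property
\begin{equation}\label{Eq:Small}
E\text{ captures }n\text{ on }P\quad\text{or}\quad n\text{ is }V\text{-loose in }P
\end{equation}
is dense. Looseness only provides equivalent points that are close to each other off the coordinate $n$. Our goal here is to find equivalent points that are equal off $n$.

\begin{lemma}\label{L:Pure}
Suppose that $P\link{E}{\{n\}}Q$ and $P(n)\cap Q(n)=\emptyset$. Then there are $E$-equivalent points $x\in P$ and $y\in Q$ which agree off $n$.
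\end{lemma}

\begin{proof}
Fix a countable basis for $G$. Fix also a neighborhood basis $(V_k)_{k\in\N}$ of the identity, consisting of symmetric open sets with $V_{k+1}^2\subseteq V_k$. By induction on $r$, whenever $k<i_1<\cdots<i_r$ we have
\begin{equation}\label{Eq:Products}
V_{i_1}V_{i_2}\cdots V_{i_r}\subseteq V_k\qquad\text{and}\qquad V_{i_r}\cdots V_{i_2}V_{i_1}\subseteq V_k.
\end{equation}

Choose a schedule with $\phi(0)=n$, so that $(P,Q)$ is a $1$-system. By Lemma \ref{L:Fusion} and (\ref{Eq:Small}), there is a scheme $(S_s)$, with $S_{\langle0\rangle}\subseteq P$ and $S_{\langle1\rangle}\subseteq Q$, such that:
\begin{enumerate}[(i)]
\item the scheme decides $R_W$ for every basic open $W\subseteq G$;
\item for all $k\geq1$ and $s\in2^k$, either $E$ captures $\phi(k)$ on $S_s$, or $\phi(k)$ is $V_{k+1}$-loose in $S_s$.
\end{enumerate}
Call a pair $(s,t)$ of strings of equal length {\bf pure} if $D(s,t)=\{n\}$. The following claim says that a pair which has stopped being pure can be repaired from either end.

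\begin{claim}\label{C:Repair}
Suppose that $(s,t)$ extends a pure pair $p$ of length $k$, and that $S_s\link{W}{D(s,t)}S_t$ for some open $W\subseteq G$. Then there are pure pairs $(s',t)$ and $(s,t')$, both extending $p$, with
\[ S_{s'}\link{WV_k}{\{n\}}S_t\qquad\text{and}\qquad S_s\link{V_kW}{\{n\}}S_{t'}. \]
\end{claim}

\begin{proof}[Proof of Claim.]
Let $i_1<\cdots<i_r$ list the positions $i$ with $s(i)\neq t(i)$ and $\phi(i)\neq n$. They are all at least $k$, and $k\geq1$. For $0\leq q\leq r$, let $u_q$ be obtained from $s$ by flipping the bits at $i_{q+1},\ldots,i_r$. Then $u_r=s$. Putting $s':=u_0$, the pair $(s',t)$ is pure and extends $p$.

Fix $1\leq q\leq r$. The strings $u_{q-1}$ and $u_q$ differ only at $i_q$, and both extend $s\res i_q$. Since $\phi(i_q)\in D(s,t)$, Lemma \ref{L:NoCapture} shows that $E$ does not capture $\phi(i_q)$ on $S_s$. So it does not capture $\phi(i_q)$ on the larger cube $S_{s\res i_q}$ either. By (ii) we obtain
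\[ S_{u_{q-1}}\link{V_{i_q+1}}{\{\phi(i_q)\}}S_{u_q}. \]
Compose these arrows for $q=1,\ldots,r$, followed by the given arrow from $S_s$ to $S_t$. By Lemma \ref{L:Comp} and (\ref{Eq:Products}) we get $S_{s'}\link{WV_k}{D(s,t)}S_t$. As $(S_{s'},S_t)$ is $\{n\}$-aligned, we may replace $D(s,t)$ by $\{n\}$.

To find $t'$, apply the same argument to $S_t\link{W^{-1}}{D(s,t)}S_s$ and reverse the resulting arrow.
\end{proof}

We now construct pure pairs $(s_j,t_j)$, each extending the previous one, with lengths $\ell_0<\ell_1<\cdots$, and open sets $U_j\subseteq G$ such that
\begin{equation}\label{Eq:Invariant}
S_{s_j}\link{U_j}{\{n\}}S_{t_j}.
\end{equation}
We abbreviate $N_j:=V_{\ell_j}$. To begin, let $(s_0,t_0):=(\langle0\rangle,\langle1\rangle)$ and $U_0:=G$.

Given stage $j$, use (\ref{Eq:Invariant}) to pick $x_j\in S_{s_j}$, $y_j\in S_{t_j}$ and $g_j\in U_j$ with $g_j\cdot f(x_j)=f(y_j)$. Choose a basic open set $W$ with
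\[ g_j\in W\subseteq U_j\cap g_jN_j\cap N_jg_j. \]
Next choose $\ell_{j+1}>\ell_j$ so large that
\begin{equation}\label{Eq:Conj}
N_{j+1}^2\,g_j\subseteq g_jN_j\qquad\text{and}\qquad g_j\,N_{j+1}^2\subseteq N_jg_j,
\end{equation}
and that the initial segments $s,t$ of length $\ell_{j+1}$ of the addresses of $x_j,y_j$ satisfy $S_s\link{W}{D(s,t)}S_t$. The latter is possible by (i) and (\ref{Eq:Pair}). Apply Claim \ref{C:Repair} with $p=(s_j,t_j)$, and set
\[ (s_{j+1},t_{j+1},U_{j+1}):=\begin{cases}(s',\,t,\,WN_j)&\text{if }j\text{ is even},\\ (s,\,t',\,N_jW)&\text{if }j\text{ is odd}.\end{cases} \]
This maintains (\ref{Eq:Invariant}) and completes the construction.

It remains to see that $(g_j)$ converges. In both cases $U_{j+1}\subseteq N_jU_jN_j$. Iterating this inclusion and using (\ref{Eq:Products}), for all $i>j$ we get
\[ g_i\in U_i\subseteq N_{j+1}^2\,U_{j+1}\,N_{j+1}^2. \]
If $j$ is even, then $U_{j+1}\subseteq g_jN_j^2$. Together with (\ref{Eq:Conj}) and $N_{j+1}^2\subseteq N_j$, this gives $g_i\in g_jN_j^4$ for all $i>j$. If $j$ is odd, then $U_{j+1}\subseteq N_j^2g_j$, and in the same way $g_i\in N_j^4g_j$ for all $i>j$. Hence, for $i,i'>j$, we have $g_i^{-1}g_{i'}\in N_j^8$ when $j$ is even, and $g_ig_{i'}^{-1}\in N_j^8$ when $j$ is odd. By (F2), the sequence $(g_j)$ converges to some $g\in G$.

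Let $x\in P$ and $y\in Q$ be the points with addresses $\bigcup_js_j$ and $\bigcup_jt_j$. They agree off $n$, because all the pairs $(s_j,t_j)$ are pure. Since $x_j\to x$ and $y_j\to y$, continuity gives $g\cdot f(x)=f(y)$.
\end{proof}

\section{Orbit equivalence relations are canonical on a cube}\label{S:Main}

We keep the notation of Section \ref{S:BF}. Theorem \ref{T:Main} will follow from a quantitative form of the statement that each coordinate can be made captured or ignored.

\begin{lemma}\label{L:Main}
Let $n\in\N$ and let $V\subseteq G$ be an open neighborhood of the identity. Every cube has a subcube $Q$ for which one of the following holds:
\begin{enumerate}
\item $E$ captures $n$ on $Q$;
\item there is a compact $K\subseteq V$ such that $f(y)\in K\cdot f(x)$ whenever $x,y\in Q$ agree off $n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $f\colon P\to Y$ be a Borel reduction of $E$ to the orbit equivalence relation of a Borel action of a Polish group $G$. By (F1) we may assume that $Y$ is Polish and that the action is continuous. By Lemma \ref{L:Baire} we may shrink $P$ so that $f$ is continuous. We are then in the setting of Section \ref{S:BF}. Fix a complete compatible metric $\rho$ on $G$.

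Using Lemma \ref{L:Fusion} with the standard schedule, we build a scheme $(Q_s)$ in $P$ which decides $E$. Along the way we define compact sets $K_n,L_n\subseteq G$, starting from $L_0:=\{1\}$. At stage $k_n$, use the compactness of $L_n$ to choose an open neighborhood $V$ of the identity with
\begin{equation}\label{Eq:Cauchy}
\rho(vg,g)<2^{-n}\qquad\text{for all }v\in V\text{ and }g\in L_n.
\end{equation}
For each $s\in2^{k_n}$, require that the cube at $s$ satisfy (1) or (2) of Lemma \ref{L:Main} for $n$ and $V$. Both alternatives pass to subcubes, and (2) does so with the same compact set. Let $K_n\subseteq V$ be the union of $\{1\}$ and the finitely many compact sets obtained at this stage. Put $L_{n+1}:=K_nL_n$.

Any $\{n\}$-aligned pair of cubes contains two points which agree off $n$. So alternative (2) implies that $n$ is $E$-loose, and Proposition \ref{P:Rule} applies. It gives a rule $\Gamma$ on $Q:=Q_\emptyset$ with $E\cap Q^2\subseteq E_\Gamma$.

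For the reverse inclusion, suppose that $xE_\Gamma y$. Let $z_n$ agree with $y$ below $n$ and with $x$ from $n$ on. Then $xE_\Gamma z_n$, so $\Gamma(z_n)=\Gamma(x)$. If $n\in\Gamma(x)$, then $z_{n+1}=z_n$. If $n\notin\Gamma(x)$, then $z_n$ and $z_{n+1}$ agree off $n$ and lie in the same cube at level $k_n$, which satisfies (2). In either case there is $v_n\in K_n$ with $v_n\cdot f(z_n)=f(z_{n+1})$.

The elements $h_n:=v_{n-1}\cdots v_0\in L_n$ satisfy $h_n\cdot f(x)=f(z_n)$. By (\ref{Eq:Cauchy}) we have $\rho(h_{n+1},h_n)<2^{-n}$, so they converge to some $h\in G$. Since $z_n\to y$, we obtain $h\cdot f(x)=f(y)$. Thus $xEy$.
\end{proof}

We still owe the proof of the lemma.

\begin{proof}[Proof of Lemma \ref{L:Main}]
By (\ref{Eq:Small}), we may assume that $n$ is $E$-loose in the given cube $P$. For $x\in P$ and $c\in P(n)$, let $x^c$ be the result of replacing the $n$-th coordinate of $x$ by $c$. Choose disjoint nonempty perfect sets $C_0,C_1\subseteq P(n)$, and let $P_0$ be $P$ with its $n$-th factor replaced by $C_0$. After shifting indices, $C_1\times P_0$ is a cube. Consider its analytic subset
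\[ A:=\{(c,x)\in C_1\times P_0\colon x\,E\,x^c\}. \]

Let $C\times P'$ be any subcube of $C_1\times P_0$, and let $P''$ be $P'$ with its $n$-th factor replaced by $C$. Then $(P',P'')$ is an $\{n\}$-refinement of $(P,P)$ whose $n$-th factors are disjoint. By Lemma \ref{L:Pure}, the set $A$ meets $C\times P'$. It follows from Lemma \ref{L:Baire} that $A$ contains a subcube, which we again denote by $C\times P'$.

Fix $c\in C$. By (F3), there is a Baire measurable $\gamma\colon P'\to G$ with $\gamma(x)\cdot f(x)=f(x^c)$ for all $x\in P'$. By Lemma \ref{L:Baire}, $\gamma$ is continuous on a subcube $Q$ of $P'$. Shrinking $Q$ to a small relatively clopen subcube, we may assume that the compact set
\[ K:=\{\gamma(y)^{-1}\gamma(x)\colon x,y\in Q\} \]
is contained in $V$. If $x,y\in Q$ agree off $n$, then $x^c=y^c$. Therefore $f(y)=\gamma(y)^{-1}\gamma(x)\cdot f(x)$, and (2) holds.
\end{proof}

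\section{Rules form a complete list of canonical forms}\label{S:Last}

We close with some consequences of Theorem \ref{T:Main}. Notice that the restriction of a rule to a subcube is again a rule. Taking the group to be trivial gives the solution of the canonization problem for smooth relations.

\begin{corollary}\label{C:Smooth}
Let $f$ be a Borel map from a cube $P$ to a standard Borel space. Then there are a subcube $Q$ and a rule $\Gamma$ on $Q$ so that for all $x,y\in Q$,
\[ f(x)=f(y)\iff x\res\Gamma(x)=y\res\Gamma(x). \]
\end{corollary}

A rule can be read off from its relation. Indeed, if $x$ and $y$ differ exactly at the coordinate $n$, then $xE_\Gamma y$ if and only if $n\notin\Gamma(x)$. So two rules induce the same relation on a subcube only if they coincide there. Constant rules do not suffice: the relation in \cite[Example 2.2]{KLy} comes from the rule
\[ \Gamma(x)=\{0\}\cup\{j+1\colon x(0)(j)=0\}, \]
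which is constant on no cube.

Next, the comparison theorem of Kanovei and Lyubetsky extends from smooth relations to all relations classifiable by orbits.

\begin{corollary}
Let $E$ and $F$ be equivalence relations on a cube $P$, both classifiable by orbits. Then there is a subcube on which either $F\subseteq E$, or else some coordinate is captured by $E$ and ignored by $F$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:Main} twice, to get a subcube $Q$ and rules $\Gamma,\Delta$ with $E=E_\Gamma$ and $F=E_\Delta$ on $Q$. If $\Gamma(x)\subseteq\Delta(x)$ for all $x\in Q$, then $F\subseteq E$ on $Q$. Otherwise, by continuity, there are $n$ and a relatively clopen subcube of $Q$ on which $n\in\Gamma(x)\setminus\Delta(x)$ holds throughout. On this subcube $E$ captures $n$ and $F$ ignores $n$.
\end{proof}

Finally, suppose that $E$ is classifiable by orbits and contains $E_1$. Then $E$ ignores every coordinate, so the rule given by Theorem \ref{T:Main} is identically empty, and some cube lies in a single $E$-class. No cube lies in a single $E_1$-class, so this recovers the theorem of Kechris and Louveau \cite{KL} that $E_1$ is not classifiable by orbits.

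\end{document}
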